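\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\title[Cones and the unitriangular group]{A short computation of the Elliott invariant for representations of $UT(4,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eckhardt, Kleski and McKenney showed that the C*-algebras generated by faithful irreducible representations of $UT(4,\Z)$ are simple A$\T$ algebras, and found their ordered K-theory. We give a shorter proof. Both the K-groups and the range of the trace come from one consequence of the Pimsner--Voiculescu sequence: a crossed product of a cone by $\Z^n$ has trivial K-theory.
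\end{abstract}

\maketitle

\section{Introduction}

The classification of simple nuclear C*-algebras (see Theorem \ref{thm:class}) turns many questions of structure into calculations in ordered K-theory. Irreducible representations of finitely generated nilpotent groups are a natural source of such questions, since the algebras they generate are classifiable by work of Eckhardt with McKenney \cite{EM} and with Gillaspy \cite{EG}. What remains, for a given group, is to find the invariant.

For the discrete Heisenberg group, the faithful irreducible representations generate the irrational rotation algebras $A_\theta$. Rieffel, Pimsner and Voiculescu computed their invariants \cite{Rieffel,PV}, and Elliott and Evans proved that they are A$\T$ algebras \cite{EE}. Phillips extended the latter result to all simple noncommutative tori \cite{Phillips}. Beyond nilpotency step two, Walters treated several five-dimensional groups by means of the Connes--Chern character \cite{Walters}, and twisted index theory offers another approach to the range of the trace \cite{Mathai}.

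The three step group $UT(4,\Z)$ was treated by Eckhardt, Kleski and McKenney. Its faithful irreducible representations generate algebras $B_\theta$ indexed by irrational numbers $\theta$. Their main theorem \cite[Theorem 5.1]{EKM} says that $B_\theta$ is a simple A$\T$ algebra with unique trace, that both of its K-groups are $\Z^{10}$, and that $K_0$ is strictly ordered by the vector $(1,\theta,\theta^2,0,\dots,0)$. We reprove this in full as Theorem \ref{thm:main}.

Both proofs begin by writing $B_\theta=(A_\theta\otimes A_\theta)\rtimes_\beta\Z$. In \cite{EKM} the K-groups are found by passing to a twisted group algebra and applying a theorem of Packer and Raeburn \cite{PR}. Most of the work concerns the trace, and the obstacle is that $\beta$ mixes the two tensor factors. It is handled there by passing to a subgroup of index four on which $\beta$ splits, comparing K-groups through an induced representation, and evaluating the de la Harpe--Skandalis determinant in Pimsner's formula \cite{Pimsner} with the help of Rieffel's cancellation theorem.

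Our proof needs none of these steps. The point is that $\beta$ does not have to be split. The invariant classes in $K_1(A_\theta\otimes A_\theta)$ all come from two invariant subalgebras, each a copy of the suspension $C_0((0,1),A_\theta)$. On such a suspension, both $\beta$ and the trace are given by formulas that still make sense on the cone $C_0((0,1],A_\theta)$. A crossed product of a cone has trivial K-theory, so the classes in $K_0(B_\theta)$ contributed by the suspensions have trace zero. This is Lemma \ref{lem:key}. The same fact about cones lets us deform $\theta$ to $0$, which gives the K-groups.

Several ingredients are not new. The crossed product by $\beta$, the exterior algebra calculation in Lemma \ref{lem:N} (whose method is credited there to Dadarlat), and the final appeal to classification follow \cite{EKM}. Deforming a noncommutative torus to a commutative one goes back to Elliott \cite{Elliott84}. B\"onicke, Chakraborty, He and Liao \cite[Section 3]{BCHL} lift an invariant $K_1$-class through an invariant subalgebra, in their case the algebra generated by a fixed unitary. Our contribution is to use suspensions and cones for this purpose. No result of \cite{EKM}, and no theorem about nilpotent groups, is assumed below.

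The proof of the main theorem ends in Section \ref{sec:main}. In Section \ref{sec:iso} we also locate the class of the unit, and so decide when $B_\theta\cong B_\eta$.

\section{Preliminaries}

This section lists the general theorems that we quote and describes $B_\theta$ as a crossed product in two ways. Throughout, $\theta$ is irrational, $\lambda=e^{2\pi i\theta}$, and
\[
G_\theta=\Z+\theta\Z+\theta^2\Z .
\]
A bounded trace and the map it induces on $K_0$ are denoted by the same letter.

Let $\CC$ be the class of unital, separable, simple, infinite dimensional C*-algebras that have a unique tracial state, have finite nuclear dimension, and satisfy the universal coefficient theorem (UCT). As in \cite{EKM}, the following results enter only after the K-groups and the range of the trace are known.

\begin{theorem}\label{thm:class}\leavevmode
\begin{enumerate}
\item \textup{(Winter, R\o rdam \cite{Winter,Rordam04})} If $D\in\CC$ has trace $\tau$, then $D$ has strict comparison, so $K_0(D)^+=\{0\}\cup\{x:\tau(x)>0\}$.
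\item \textup{(See \cite[Corollaries D and E]{TWW})} Two algebras in $\CC$ with isomorphic invariants $(K_0,K_0^+,[1],K_1)$ are isomorphic.
\item \textup{(Elliott \cite{Elliott93}; see also \cite[Section 3.2]{Rordam02})} Let $H_0\not\cong\Z$ be a countable simple dimension group with an order unit and a unique state, and let $H_1$ be a countable torsion free abelian group. Then $(H_0,H_1)$ is the invariant of an A$\T$ algebra in $\CC$.
\end{enumerate}
\end{theorem}

In (3), Elliott's algebra has real rank zero, so uniqueness of the state on $H_0$ gives uniqueness of the trace.

\subsection{K-theory}
For an automorphism $\alpha$ of any C*-algebra $D$, unital or not, the Pimsner--Voiculescu sequence
\begin{equation}\label{eq:PV}
K_i(D)\xrightarrow{\alpha_*-\id}K_i(D)\longrightarrow K_i(D\rtimes_\alpha\Z)\xrightarrow{\ \partial\ }K_{1-i}(D)\xrightarrow{\alpha_*-\id}K_{1-i}(D)
\end{equation}
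is exact, and is natural for equivariant homomorphisms \cite{PV}, \cite[Section 10.2]{Blackadar}.

\begin{lemma}\label{lem:cone}
For every action of $\Z^n$ on a cone $C=C_0((0,1],D)$ we have $K_*(C\rtimes\Z^n)=0$.
\end{lemma}

\begin{proof}
The cone is contractible, so $K_*(C)=0$. Apply \eqref{eq:PV} $n$ times.
\end{proof}

Let $A_\theta$ be the universal C*-algebra generated by unitaries $u,v$ with $uv=\lambda vu$, and let $\tr$ be its unique tracial state. By \cite{Rieffel,PV}, the group $K_1(A_\theta)$ is free on $[u]$ and $[v]$, and $\tr$ maps $K_0(A_\theta)$ isomorphically onto $\Z+\theta\Z$. Put
\[
A=A_\theta\otimes A_\theta .
\]
By the K\"unneth theorem \cite{Schochet}, the external product $x\otimes y\mapsto x\times y$ is a graded isomorphism
\begin{equation}\label{eq:Kunneth}
K_*(A_\theta)\otimes K_*(A_\theta)\cong K_*(A).
\end{equation}

\subsection{Two crossed product descriptions}
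The group $UT(4,\Z)$ consists of the upper triangular $4\times4$ integer matrices with ones on the diagonal. It is generated by the six matrices $1+e_{ij}$ with $i<j$. Writing $[g,h]=ghg^{-1}h^{-1}$, we have $[1+e_{ij},1+e_{jk}]=1+e_{ik}$, and all other pairs of generators commute. The center is generated by $1+e_{14}$.

\begin{definition}
Let $\pi_\theta$ be the GNS representation of the trace on $UT(4,\Z)$ that sends $1+ne_{14}$ to $\lambda^n$ and vanishes off the center. Set $B_\theta=C^*(\pi_\theta(UT(4,\Z)))$.
\end{definition}

Consider any unitary representation $\pi$ with $\pi(1+e_{14})=\lambda1$. The representation $\pi_\theta$ is one of these. By Schur's lemma, so is every faithful irreducible representation, for some irrational $\theta$. Put
\begin{gather*}
u_1=\pi(1+e_{12}),\quad v_1=\pi(1+e_{24}),\quad u_2=\pi(1+e_{34}),\quad v_2=\pi(1-e_{13}),\\
w=\pi(1+e_{23}).
\end{gather*}
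The commutation relations say that
\begin{equation}\label{eq:rel}
u_jv_j=\lambda v_ju_j\quad(j=1,2),\qquad u_1,v_1\text{ commute with }u_2,v_2,
\end{equation}
and that conjugation by $w$ is given by
\begin{equation}\label{eq:beta}
\beta(u_1)=v_2u_1,\qquad \beta(u_2)=v_1u_2,\qquad \beta(v_1)=v_1,\qquad\beta(v_2)=v_2 .
\end{equation}
The universal C*-algebra for \eqref{eq:rel} is $A$, with $u_j,v_j$ generating the $j$th factor. The formulas \eqref{eq:beta} preserve \eqref{eq:rel}, because $(v_2u_1)(v_1u_2)$ and $(v_1u_2)(v_2u_1)$ both equal $\lambda v_1v_2u_1u_2$. They therefore define an automorphism $\beta$ of $A$, whose inverse sends $u_1,u_2$ to $v_2^*u_1,v_1^*u_2$. Note that $\beta$ commutes with the flip of the two tensor factors.

\begin{proposition}\label{prop:B}
The algebra $B=A\rtimes_\beta\Z$ belongs to $\CC$. Its trace $\tau$ is the composition of $\tr\otimes\tr$ with the canonical expectation onto $A$. Every representation $\pi$ as above generates a copy of $B$; in particular $B_\theta\cong B$.
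\end{proposition}

\begin{proof}
The algebra $B$ is universal for five unitaries subject to the relations above. Starting instead from the commuting unitaries $v_1,v_2,w$, we see that $B=C(\T^3)\rtimes\Z^2$, where
\[
\operatorname{Ad}u_1:(v_1,v_2,w)\mapsto(\lambda v_1,v_2,v_2^*w),\qquad
\operatorname{Ad}u_2:(v_1,v_2,w)\mapsto(v_1,\lambda v_2,v_1^*w).
\]
This action preserves Haar measure, so $B$ has a tracial state. The action is already free on the first two coordinates.

Let $\tau$ be any tracial state, and let $g=v_1^kv_2^lw^nu_1^ru_2^s$ with exponents not all zero. If $(r,s)\neq(0,0)$ or $n=0$, then conjugation by one of $v_1,v_2,u_1,u_2$ multiplies $g$ by a scalar other than $1$, so $\tau(g)=0$. Otherwise the elements $u_1^jgu_1^{-j}=\lambda^{jk}v_2^{-jn}g$, $j\in\Z$, are orthonormal in $L^2(B,\tau)$ by the case just treated. They all have inner product $\tau(g)$ with $1$, so $\tau(g)=0$ by Bessel's inequality. (This is a standard argument for skew products; compare \cite{Furstenberg}.) Thus $\tau$ is unique and has the stated form.

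It follows that Haar measure is the only invariant probability measure on $\T^3$. Every nonempty closed invariant set supports such a measure, so the action is minimal. The crossed product of a free minimal $\Z^m$-action on a finite dimensional compact metric space is simple \cite{AS}, has finite nuclear dimension \cite{Szabo}, and satisfies the UCT \cite{RS}. Hence $B\in\CC$. Finally, $C^*(\pi(UT(4,\Z)))$ is a nonzero quotient of the simple algebra $B$.
\end{proof}

From now on we identify $B_\theta$ with $A\rtimes_\beta\Z$.

\section{The K-groups}

Our first use of Lemma \ref{lem:cone} reduces the action of $\beta$ on $K_*(A)$ to the commutative case. We write $N=\beta_*-\id$.

\begin{lemma}\label{lem:N}
The kernel and cokernel of $N$ on $K_0(A)$ are both isomorphic to $\Z^6$. On $K_1(A)$ they are both isomorphic to $\Z^4$.
\end{lemma}

\begin{proof}
Let $\mathcal A=C([0,1]\times\T^2)\rtimes\Z^2$, where the $j$th generator of $\Z^2$ rotates the $j$th circle of $\{t\}\times\T^2$ by $e^{2\pi it\theta}$. Thus $\mathcal A$ is universal for a central copy of $C[0,1]$ and four unitaries satisfying \eqref{eq:rel}, with the function $e^{2\pi it\theta}$ in place of $\lambda$. As before, \eqref{eq:beta} defines an automorphism of $\mathcal A$ fixing $C[0,1]$. Evaluation at $t=0$ and at $t=1$ gives $\beta$-equivariant surjections
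\[
C(\T^4)\longleftarrow\mathcal A\longrightarrow A .
\]
Each kernel is the crossed product of a cone over $C(\T^2)$ by $\Z^2$. By Lemma \ref{lem:cone} both maps are isomorphisms on K-theory, so we may compute $N$ on $K_*(C(\T^4))$.

This ring is the exterior algebra over $\Z$ on the odd classes $a_j=[u_j]$ and $b_j=[v_j]$. The map $\beta_*$ is the ring automorphism that fixes $b_1,b_2$ and sends $a_1$ to $a_1+b_2$ and $a_2$ to $a_2+b_1$. It moves only those basis monomials that contain $a_1$ without $b_2$, or $a_2$ without $b_1$. There are seven of these:
\begin{gather*}
Na_1=b_2,\quad Na_2=b_1,\quad N(a_1a_2b_1)=a_2b_1b_2,\quad N(a_1a_2b_2)=a_1b_1b_2,\\
N(a_1b_1)=-b_1b_2,\quad N(a_2b_2)=b_1b_2,\quad N(a_1a_2)=a_1b_1-a_2b_2-b_1b_2 .
\end{gather*}
So the image of $N$ is a direct summand of rank four in $K_1\cong\Z^8$, and a direct summand of rank two in $K_0\cong\Z^8$.
\end{proof}

\begin{corollary}\label{cor:K}
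We have $K_0(B_\theta)\cong K_1(B_\theta)\cong\Z^{10}$.
\end{corollary}

\begin{proof}
By \eqref{eq:PV} there are exact sequences $0\to\Z^6\to K_0(B_\theta)\to\Z^4\to0$ and $0\to\Z^4\to K_1(B_\theta)\to\Z^6\to0$.
\end{proof}

\section{The trace on $K_0$}

We first check that
\begin{equation}\label{eq:rangeA}
\tau(K_0(A))=G_\theta .
\end{equation}
In \eqref{eq:Kunneth}, the summand $K_0(A_\theta)\otimes K_0(A_\theta)$ contributes exactly $G_\theta$, since $\tau(p\otimes q)=\tr(p)\tr(q)$ for projections $p,q$. The summand $K_1(A_\theta)\otimes K_1(A_\theta)$ is generated by the classes $[y]\times[z]$ with $y,z\in\{u,v\}$. Each of these comes from $K_0(C(\T^2))$ under a unital homomorphism, so its trace is an integer. This proves \eqref{eq:rangeA}.

Our second use of Lemma \ref{lem:cone} shows that the crossed product adds nothing to this range. Let $\partial:K_0(B_\theta)\to K_1(A)$ be the boundary map in \eqref{eq:PV}.

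\begin{lemma}\label{lem:key}
For every $x\in K_0(A_\theta)$, the classes $x\times[v]$ and $[v]\times x$ belong to $\partial(\ker\tau)$.
\end{lemma}

\begin{proof}
Since $\beta$ commutes with the flip, it suffices to treat $x\times[v]$. We may assume that $x=[p]$ for a projection $p\in M_n(A_\theta)$.

Identify the subalgebra $A_\theta\otimes C^*(v)$ of $A$ with the continuous functions $f:[0,1]\to A_\theta$ satisfying $f(0)=f(1)$, so that $v_2(s)=e^{2\pi is}$. Let $\gamma_s$ be the automorphism of $A_\theta$ with $\gamma_s(u)=e^{2\pi is}u$ and $\gamma_s(v)=v$. On this subalgebra
\begin{equation}\label{eq:formulas}
\beta(f)(s)=\gamma_s(f(s)),\qquad \tau(f)=\int_0^1\tr(f(s))\,ds,
\end{equation}
as one checks on monomials in $u_1,v_1,v_2$. In particular $S=C_0((0,1),A_\theta)$ is a $\beta$-invariant subalgebra of $A$.

The formulas \eqref{eq:formulas} also define an automorphism and an invariant bounded trace on the cone $C=C_0((0,1],A_\theta)$. Extend the traces to the crossed products through the canonical expectations. The inclusions of $S$ in $A$ and in $C$ then give trace preserving homomorphisms
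\[
B_\theta\xleftarrow{\ \iota\ }S\rtimes_\beta\Z\longrightarrow C\rtimes_\beta\Z .
\]
By Lemma \ref{lem:cone} we have $K_0(C\rtimes_\beta\Z)=0$. Hence the trace vanishes on $K_0(S\rtimes_\beta\Z)$, that is, $\tau\circ\iota_*=0$.

The automorphisms $\beta_r(f)(s)=\gamma_{rs}(f(s))$ of $S$, for $0\le r\le1$, join the identity to $\beta|_S$. By \eqref{eq:PV}, the boundary map $K_0(S\rtimes_\beta\Z)\to K_1(S)$ is therefore surjective. Now $[p]\times[v]$ is the class of the unitary $1+p\otimes(v-1)$, and $p\otimes(v-1)\in M_n(S)$. So this unitary defines a class in $K_1(S)$, which we lift to some $y\in K_0(S\rtimes_\beta\Z)$. Then $\partial(\iota_*y)=[p]\times[v]$ by naturality, and $\tau(\iota_*y)=0$.
\end{proof}

\begin{theorem}\label{thm:range}
We have $\tau(K_0(B_\theta))=\Z+\theta\Z+\theta^2\Z$.
\end{theorem}

\begin{proof}
By \eqref{eq:Kunneth}, the classes in Lemma \ref{lem:key} generate a direct summand $L$ of $K_1(A)$ of rank four. We have
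\[
L\subseteq\partial(\ker\tau)\subseteq\partial(K_0(B_\theta))=\ker\bigl(N|_{K_1(A)}\bigr).
\]
The last group also has rank four, by Lemma \ref{lem:N}. Since $K_1(A)/L$ is torsion free, both inclusions are equalities. By exactness of \eqref{eq:PV}, every element of $K_0(B_\theta)$ is then the sum of a class of trace zero and a class coming from $K_0(A)$. Now apply \eqref{eq:rangeA}.
\end{proof}

\section{The Elliott invariant}\label{sec:main}

It remains to combine the two calculations with Theorem \ref{thm:class}.

\begin{theorem}\label{thm:main}
For every irrational $\theta$, the algebra $B_\theta$ is a simple A$\T$ algebra with a unique tracial state, and $K_0(B_\theta)\cong K_1(B_\theta)\cong\Z^{10}$. With $\Theta=(1,\theta,\theta^2,0,\dots,0)\in\R^{10}$, there is an identification of $K_0(B_\theta)$ with $\Z^{10}$ under which
\[
K_0(B_\theta)^+=\{0\}\cup\{x\in\Z^{10}:\langle x,\Theta\rangle>0\}.
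\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:B} gives $B_\theta\in\CC$, and Corollary \ref{cor:K} gives the K-groups. By Theorem \ref{thm:range}, both $\tau$ and $\langle\,\cdot\,,\Theta\rangle$ map a free abelian group of rank ten onto the free abelian group $G_\theta$. Both maps split, and their kernels are free of the same rank. So some isomorphism $K_0(B_\theta)\cong\Z^{10}$ carries $\tau$ to $\langle\,\cdot\,,\Theta\rangle$. Theorem \ref{thm:class}(1) now gives the positive cone.

This ordered group is torsion free and strictly ordered by $\tau$, so it is simple and unperforated, with $\tau$ as its only state. It has Riesz interpolation because $G_\theta$ is dense in $\R$. It is thus a dimension group \cite{EHS}. By Theorem \ref{thm:class}(3) some A$\T$ algebra in $\CC$ has the same invariant as $B_\theta$, and by Theorem \ref{thm:class}(2) it is isomorphic to $B_\theta$.
\end{proof}

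\section{The order unit and isomorphisms}\label{sec:iso}

To compare different values of $\theta$ one also needs the position of $[1]$ in $K_0(B_\theta)$. This takes a little care when $\theta$ is quadratic, because $1$ may then be divisible in $G_\theta$.

\begin{corollary}
In Theorem \ref{thm:main} one may take $[1]=(1,0,\dots,0)$. Moreover, for irrational $\theta$ and $\eta$ we have $B_\theta\cong B_\eta$ if and only if $G_\theta=G_\eta$.
\end{corollary}

\begin{proof}
In the proof of Lemma \ref{lem:N}, the class $[1]$ is the unit of the exterior algebra, while the image of $N$ on $K_0$ is a summand of the degree two part. Hence $F=K_0(B_\theta)/\Z[1]$ is free of rank nine. The trace maps $F$ onto $G_\theta/\Z$, a group generated by two elements. By the elementary divisor theorem, $F$ has a basis $f_1,\dots,f_9$ in which $f_1,\dots,f_7$ map to zero.

Let $\eta$ satisfy $G_\eta=G_\theta$. Adding combinations of $f_8,f_9$ to $f_1,f_2$, we arrange that $f_1,f_2$ map to $\eta,\eta^2$ modulo $\Z$. Subtracting combinations of the new $f_1,f_2$ from $f_8,f_9$, we arrange that $f_8,f_9$ map to zero. Lift these elements to $K_0(B_\theta)$ and correct them by multiples of $[1]$. Together with $[1]$ they form a basis on which $\tau$ takes the values $1,\eta,\eta^2,0,\dots,0$.

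The case $\eta=\theta$ is the first assertion. In general we find that $B_\theta$ and $B_\eta$ have the same invariant, so they are isomorphic by Theorem \ref{thm:class}(2). Conversely, an isomorphism preserves the unique trace, and therefore its range on $K_0$.
\end{proof}

For the arithmetic question of which pairs satisfy $G_\theta=G_\eta$, see \cite[Section 6]{EKM}.

\end{document}
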